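\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\Fix}{\operatorname{Fix}}

\title[Sparse permutations and exceptional lifts]{Sparse permutation rational functions over finite fields and their exceptional lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11T06; Secondary 14G15, 14H30, 12H10}
\keywords{permutation rational functions, exceptional covers, sparse polynomials,
roots of Frobenius, Weil restriction, monodromy groups}

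\begin{document}

\begin{abstract}
Let $k=\F_q$ with $q=p^m$. Weil's bound shows that a permutation rational
function over $k$ is exceptional when its degree is below a constant multiple
of $q^{1/4}$. We prove a counterpart with no restriction on the degree. Suppose
that the exponents have nonzero base-$p$ digits in boundedly many positions,
and that these positions are nonresonant modulo $m$. Then the function is
injective on $k$ if and only if it becomes exceptional after the positions are
moved by suitable multiples of $m$. This holds in every characteristic.
Nonresonance is unnecessary if the digit sums are bounded and both $p$ and the
prime factors of $m$ are large.

In large characteristic we also classify the permutations
$x\mapsto F(x,x^\sigma)$, where $F$ has bounded degree and $\sigma$ is any
automorphism of $k$ of order at least five. Up to composition with exceptional
functions of bounded degree, they are linearized binomials, power maps and
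R\'edei maps.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $k=\F_q$ with $q=p^m$, and $\bar k$ is an algebraic closure of $k$.
A nonconstant $f\in k(X)$ is \emph{exceptional} if it induces a bijection of
$\PP^1(L)$ for infinitely many finite extensions $L/k$. Such a function permutes
$\PP^1(k)$. Conversely, a permutation rational function of degree $n$ is
exceptional once $q>4n^4$ \cite[Theorem~2]{GTZ}. Many functions of interest lie
far outside this range, because their exponents are short sums of large powers
of $p$. We extend the converse to such functions.

For $P\in k[X_1,\ldots,X_d]$ and $\mathbf e=(e_1,\ldots,e_d)\in\Z_{\geqslant0}^d$,
put
\[
 P_{\mathbf e}(X):=P\bigl(X^{p^{e_1}},\ldots,X^{p^{e_d}}\bigr).
\]
Let $P,Q$ be such that $P_{\mathbf e}$ and $Q_{\mathbf e}$ have no common zero
in $k$, and put $f_{\mathbf e}:=P_{\mathbf e}/Q_{\mathbf e}$. A \emph{Frobenius
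lift} of $f_{\mathbf e}$ is a function $f_{\tilde{\mathbf e}}$, formed from the
same $P$ and $Q$, with $\tilde e_i\equiv e_i\pmod m$ for every $i$. All lifts
induce the same map $k\to\PP^1(k)$. A \emph{collision} of this map is an ordered
pair of distinct elements of $k$ with the same image. Degrees of polynomials in
several variables are total degrees.

\begin{definition}[Nonresonance]\label{def:nonresonant}
Integers $\epsilon_1,\ldots,\epsilon_j$ are \emph{$K$-independent modulo $m$} if
\[
 c_0+c_1\epsilon_1+\cdots+c_j\epsilon_j\not\equiv0\pmod m
\]
for every nonzero $(c_0,\ldots,c_j)\in\Z^{j+1}$ with all $|c_l|\leqslant K$.
The tuple $\mathbf e$ is \emph{$(D,K)$-nonresonant} if there are $K$-independent
$\epsilon_1,\ldots,\epsilon_j$, with $0\leqslant j\leqslant D$, such that each
$e_i$ is congruent modulo $m$ to an integer combination of
$1,\epsilon_1,\ldots,\epsilon_j$ with coefficients of absolute value at most $D$.
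\end{definition}

Additive relations among the positions are allowed, as in
$(0,1,\epsilon,2\epsilon+1)$. The definition excludes relations such as
$2\epsilon\equiv0$, $3\epsilon\equiv0$ and $2\epsilon\equiv1$. For fixed $K$ and
$d\leqslant D$, all but $O(m^{d-1})$ of the $m^d$ tuples modulo $m$ are
nonresonant.

\medskip
\noindent\textit{Main results.}

\begin{theorem}[Permutation--exceptionality equivalence for sparse functions]
\label{thm:lift}
For every $D\geqslant1$ there is a constant $K=K(D)$ with the following property.
Let $f_{\mathbf e}=P_{\mathbf e}/Q_{\mathbf e}$ be as above, with $d\leqslant D$,
and assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mathbf e$ is $(D,K)$-nonresonant, and $P,Q$ have degree at most $p^D$;
\item $p$ and all prime factors of $m$ exceed $K$, and $P,Q$ have degree at
      most $D$.
\end{enumerate}
Then the following are equivalent:
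\begin{enumerate}[label=\textup{(\roman*)}]
\item $f_{\mathbf e}$ is injective on $k$;
\item $f_{\mathbf e}$ has fewer than $q/2$ collisions;
\item some Frobenius lift of $f_{\mathbf e}$ is exceptional over $k$.
\end{enumerate}
\end{theorem}

The coefficients are arbitrary elements of $k$, and the degree of
$f_{\mathbf e}$ is unrestricted. Case~(a) includes $p=2$. For polynomials,
case~(b) gives the following statement.

\begin{corollary}[Sparse permutation polynomials]\label{cor:poly}
For every $t$ there is $K$ with the following property. Suppose that $p$ and all
prime factors of $m$ exceed $K$. Let $\sum_{i=1}^tc_iX^{a_i}$ permute $k$, where
each $a_i$ has base-$p$ digit sum at most $t$. Then
$\sum_{i=1}^tc_iX^{\tilde a_i}$ is exceptional for some
$\tilde a_i\equiv a_i\pmod{q-1}$, again with digit sums at most $t$. In
particular, $\gcd(a_i,q-1)=1$ for some $i$ with $c_i\ne0$.
\end{corollary}

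These permutation polynomials therefore fall under the classification of
exceptional polynomials, for which see \cite{FGS,FanPoly}. When a single
automorphism occurs, we obtain an explicit list directly, for rational functions
as well.

By a \emph{one-dimensional group} we mean $\G_a$ or a one-dimensional torus over
$k$, regarded as an open subset of $\PP^1_k$. A superscript $\sigma$ denotes
conjugation by $\sigma\in\operatorname{Aut}(k)$. We call $F\in k(X,Y)$
\emph{$\sigma$-standard} if
\begin{equation}\label{eq:standard}
 F(X,Y)=g\bigl(L(h(X),h^\sigma(Y))\bigr),
\end{equation}
where $g,h\in k(X)$ and $L:\G'\times\G'^{\sigma}\to\G$ is a $k$-homomorphism for
some one-dimensional groups $\G',\G$. In suitable coordinates $L$ is $aX+bY$, or
$X^aY^b$, or the nonsplit twist of the latter. Thus $u\mapsto L(u,u^\sigma)$ is
a linearized binomial, a power map, or a R\'edei map.

\begin{theorem}[Classification for one automorphism]\label{thm:class}
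For every $D\geqslant1$ there is a constant $p_0=p_0(D)$ with the following
property. Let $p\geqslant p_0$, let $\sigma\in\operatorname{Aut}(k)$ have order
at least $5$, and let $F\in k(X,Y)$ be a quotient of polynomials of degree at
most $D$. Suppose that $x\mapsto F(x,x^\sigma)$ is defined and injective outside
a set of at most $D$ points of $k$. Then $F$ has the form \eqref{eq:standard},
where $g$ and $h$ are exceptional of degree bounded in terms of $D$, and
$u\mapsto L(u,u^\sigma)$ is injective on $\G'(k)$.
\end{theorem}

Conversely, every such composite is injective on the $k$-points of
$h^{-1}(\G')$. The constant $p_0$ depends on neither $m$ nor $\sigma$. The
theorem applies, for example, when $m\geqslant5$ is odd and $\sigma^2$ is the
$p$th power map. It shows that Dobbertin's permutation trinomial
$X^{2^{e}+1}+X^3+X$ of $\F_{2^{2e-1}}$ \cite{Dobbertin} has no nonstandard
analogue with $F$ of bounded degree in large characteristic. The conclusion
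fails for automorphisms of orders $2$ and $3$ (Example~\ref{ex:small}). We do
not settle order $4$.

\medskip
\noindent\textit{Roots of Frobenius.}
To prove Theorem~\ref{thm:lift}, we choose a generator $\tau$ of
$\operatorname{Aut}(k)$ of which all the automorphisms in the problem are
controlled powers, with $\tau^N$ the $p$th power map. Collisions are then fixed
points of an endomorphism $\psi$ of a variety with small Betti numbers. Fixed
points of $\psi^u$ are collisions of a Frobenius lift over $\F_{q^u}$. For $u$
in one suitable unit class modulo $N$, that lift has small degree relative to
$q^u$, so Weil's bound applies. Galois conjugation of roots of unity carries
the resulting estimate from this class back to $u=1$.

\medskip
\noindent\textit{Relation to previous work.}
The equivalence between permutation and exceptionality for large $q$ goes back
to Davenport--Lewis, MacCluer and Cohen; see \cite{GTZ} for its history and
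effective form. Fan \cite{FanZero} removed the condition on $q$ when the Galois
closure has genus zero, and this result is our starting point. He also treated
genus one \cite{FanOne} and obtained a cubic bound for polynomials over prime
fields \cite{FanCubic}. Theorem~\ref{thm:lift} assumes nothing about the Galois
closure or the degree.

Treating Frobenius conjugates as independent variables is the basis of
Dobbertin's multivariate method \cite{Dobbertin}. King--Toma\v{s}i\'c \cite{KT}
use Hrushovski's twisted Lang--Weil estimate to characterize exceptionality for
a fixed morphism of difference schemes. Their applications fix a relation
between a power of $\sigma$ and Frobenius, and so belong to the resonant range,
as do the constructions of Ding--Song--Xiong \cite{DSX} over cubic extensions.
Hils--Hrushovski--Ye--Zou \cite{HHYZ} count points in finite difference fields
by means of Frobenius reductions. Endomorphisms some power of which is Frobenius
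are familiar from the Suzuki and Ree groups \cite[Section~11]{DL}. Our proofs do
not use the classification of finite simple groups.

Section~\ref{sec:count} contains the counting lemmas, and
Section~\ref{sec:lift} proves Theorem~\ref{thm:lift}.
Sections~\ref{sec:reduction} and~\ref{sec:separated} prove
Theorem~\ref{thm:class}.

\section{Point counts along arithmetic progressions}\label{sec:count}

\subsection{Geometric and cohomological inputs}

For a variety $V$ over a finite field, let $H^i_c(V)$ be its geometric
$\ell$-adic cohomology with compact support, for a fixed prime $\ell\ne p$, and
put $b(V):=\sum_i\dim H^i_c(V)$. We use the following results.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item A nonconstant $f\in k(X)$ is exceptional if and only if the diagonal is
the only absolutely irreducible component of the curve $f(X)=f(Y)$ that is
defined over $k$ \cite[Theorem~1 and Proposition~5.6]{GTZ}. Inseparable
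functions reduce to separable ones by removing a power of Frobenius.

\item A generically finite separable map of geometrically irreducible varieties
over a finite field is called exceptional if the diagonal is the only common
orbit of its arithmetic and geometric monodromy groups on pairs of sheets.
Common orbits correspond to the dominant geometric components of the fiber
square that are defined over the base field. A composite is exceptional if and
only if both factors are \cite[Lemma~4.1]{GTZ}, \cite[Lemma~3.5]{GMS}.

\item Let $L$ be a finite field, and let $C,H\in L[X,Y]$ be nonzero of degree at
most $\delta$. By Weil's bound and B\'ezout's theorem, the number of points of
$L^2$ with $C=0$ and $H\ne0$ is $c|L|+O(\delta^2|L|^{1/2})$. Here $c$ counts the
absolutely irreducible components of $C=0$ that are defined over $L$ and are not
contained in $H=0$.

\item If $V\subseteq\mathbf A^n$ is defined by $r$ equations of degree at most
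$\delta$, then $b(V)\leqslant3(\delta+2)^{n+r}$ \cite[Theorem~12]{Katz}.

\item For $V$ over a finite field $L$, the Frobenius eigenvalues on $H^i_c(V)$
are nonzero algebraic integers whose complex absolute values are at most
$|L|^{\dim V}$ \cite[Section~3.3]{Deligne}.

\item Let $\psi$ be a finite $k$-endomorphism of a separated $k$-scheme $V$ of
finite type, and let $\mathrm{Fr}$ be the $q$-Frobenius of $V$. For all large
$j$, the number of geometric fixed points of $\psi\circ\mathrm{Fr}^j$ equals its
alternating trace on $H^*_c(V)$ \cite[Corollary~5.4.5]{Fujiwara}.
\end{enumerate}

\begin{lemma}[Trace formula for a root of Frobenius]\label{lem:trace}
Let $\psi$ be a $k$-endomorphism of an affine $k$-scheme $V$ of finite type,
with $\psi^N=\mathrm{Fr}$. Then for every $u\geqslant1$,
\[
 |\Fix(\psi^u)|=\sum_i(-1)^i\operatorname{Tr}\bigl(\psi^u\mid H^i_c(V)\bigr).
\]
\end{lemma}

\begin{proof}
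The map $\psi$ is finite because $\psi^N$ is. Denote the right side by $a_u$.
Applying (F6) to $\psi^0,\ldots,\psi^{N-1}$ proves the formula for all large
$u$. By (F5), the eigenvalues of $\psi$ are integers in some number field. Let
$v$ be a large prime that splits completely in this field. Then
$a_{uv}\equiv a_u\pmod v$. Also $|\Fix(\psi^{uv})|\equiv|\Fix(\psi^u)|\pmod v$,
since $\psi^u$ acts on the finite set $\Fix(\psi^{uv})$ with order dividing $v$.
Thus $a_u-|\Fix(\psi^u)|$ is divisible by infinitely many primes, and so is zero.
\end{proof}

\subsection{Transfer between unit classes}

\begin{lemma}[Transfer to the ground field]\label{lem:transfer}
Let $a_u=\sum_\alpha m_\alpha\alpha^u$ be a finite sum over
$\alpha\in\mathbb C^\times$, with $m_\alpha\in\Z$ and
$\sum|m_\alpha|\leqslant b$. Let $0<\Lambda<q$ and $\gcd(u_0,N)=1$. Suppose that
\[
 a_u=c_uq^u+O(\Lambda^u)\qquad(u\to\infty,\quad u\equiv u_0\bmod N),
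\]
where the $c_u$ are bounded integers. Then there is an integer $c$ such that
$c_u=c$ for infinitely many of these $u$, and
\[
 |a_1-cq|\leqslant b\Lambda.
\]
\end{lemma}

The conclusion involves neither the implied constant nor the bound on $c_u$.

\begin{proof}
Group the $\alpha$ into classes modulo roots of unity. Choose a representative
$\rho$ of each class, including $q$ as a representative even if its class
contains no $\alpha$. Then
\[
 a_u=\sum_\rho\theta_\rho(u)\rho^u,\qquad
 \theta_\rho(u):=\sum_\zeta m_{\rho\zeta}\zeta^u .
\]
Choose a multiple $M$ of $N$ such that $\zeta^M=1$ for all $\zeta$ that occur,
and choose $v\equiv u_0\pmod N$ prime to $M$. For $u\equiv v\pmod M$,
\[
 \sum_{|\rho|>\Lambda}\theta_\rho(v)(\rho/q)^u=c_u+o(1).
\]
Along this progression, the left side is annihilated by a monic linear
recurrence operator. Applied to $c_u$, this operator gives a sequence that takes
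finitely many values and tends to zero. Hence $c_u$ eventually satisfies the
recurrence. As it takes finitely many values, it is eventually periodic. So
$c_u$ is a constant $c$ on a subprogression of some modulus $M'$, and there
\[
 \sum_{|\rho|>\Lambda}\theta_\rho(v)\rho^u-cq^u=O(\Lambda^u).
\]
The numbers $\rho^{M'}$ are distinct. Inverting a Vandermonde matrix therefore
gives $\theta_q(v)=c$, and $\theta_\rho(v)=0$ for every other $\rho$ with
$|\rho|>\Lambda$.

Since $v$ is prime to $M$, the cyclotomic integers $\theta_\rho(1)$ and
$\theta_\rho(v)$ are Galois conjugate. The same equalities thus hold with $1$ in
place of $v$. Consequently $a_1-cq=\sum_{|\alpha|\leqslant\Lambda}m_\alpha\alpha$.
\end{proof}

\section{Permutation--exceptionality equivalence for sparse functions}
\label{sec:lift}

\subsection{Choice of a root of Frobenius}

Adding the same nonnegative integer to all the $e_i$ composes $f_{\mathbf e}$
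with a power of $X^p$. This affects none of the conditions (i)--(iii) of
Theorem~\ref{thm:lift}. Put $M:=(16^D)!$.

\begin{lemma}[Simultaneous approximation]\label{lem:approx}
Let $0<\varepsilon<1$, and let $K$ be large in terms of $D$ and $\varepsilon$.
Under either hypothesis of Theorem~\ref{thm:lift}, after a common shift of the
$e_i$, there are integers $N\geqslant1$ and $n_1,\ldots,n_d$ with
\[
 \gcd(N,mM)=1,\qquad n_i\equiv Ne_i\pmod m,\qquad
 0\leqslant n_i\leqslant\varepsilon m.
\]
In case \textup{(a)} one can take $N\leqslant\varepsilon m$. In case
\textup{(b)} one can take $m<N\leqslant C_0m$, where $C_0$ depends only on $D$
and $\varepsilon$.
\end{lemma}

\begin{proof}
Since $N$ is a unit modulo $m$, a common shift of the $e_i$ realizes any common
shift of the $n_i$. It therefore suffices to obtain
$|n_i|\leqslant\varepsilon m/2$.

In case (a), let $\epsilon_1,\ldots,\epsilon_j$ be as in
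Definition~\ref{def:nonresonant}. Consider the points
\[
 \Bigl(\frac{N}{mM},\frac{N\epsilon_1}m,\ldots,\frac{N\epsilon_j}m\Bigr)
 \in(\mathbb R/\Z)^{j+1},\qquad N\in(\Z/mM\Z)^\times.
\]
The average over these points of the character with frequency
$(c_0,\ldots,c_j)\ne0$ is a normalized Ramanujan sum. Its absolute value is at
most $1/\phi(o)$, where $\phi$ is Euler's function and $o$ is the order of
$c_0+M\sum c_l\epsilon_l$ in $\Z/mM\Z$. Independence gives $oM\max|c_l|>K$.
Hence, for each fixed frequency, this average tends to zero uniformly as
$K\to\infty$. By Weyl's criterion, for large $K$ one of the points lies in
$(0,\varepsilon'/M)\times(-\varepsilon',\varepsilon')^j$, where
$\varepsilon':=\varepsilon/(2D(D+1))$. The least positive representative $N$ of
this point has the required properties.

In case (b), Dirichlet's theorem gives
$1\leqslant N_0\leqslant\lceil2/\varepsilon\rceil^D$ such that each $N_0e_i/m$ is
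within $\varepsilon/2$ of an integer. For large $K$, both $N_0$ and $M$ are prime
to $m$. Take $N=N_0+lm$, with $1\leqslant l\leqslant M$ chosen so that
$N\equiv1\pmod M$.
\end{proof}

\subsection{The collision variety}

Fix $N$ and $n_i$ as in Lemma~\ref{lem:approx}, and put $n:=\max n_i$. Assume
that $f_{\mathbf e}$ is not constant on $k$. Let $\tau$ be the automorphism of
$k$ whose $N$th power is $a\mapsto a^p$.

Take indeterminates $x_s,y_s,z_s$ for $0\leqslant s<N$. Define them for all
$s\geqslant0$ by $x_{s+N}=x_s^p$, and likewise for $y$ and $z$. Extend $\tau$ to
a ring endomorphism of $k[x,y,z]$ that increases every subscript by one. Then
$\tau^N$ is the $p$th power map on the whole ring. Put
$\mathcal A_j:=k[x_j,\ldots,x_{j+N-1}]$.

Let $I\subseteq\{0,\ldots,N-1\}$ be the set of residues of the $n_i$ modulo $N$,
and write $k[x_I]:=k[x_s:s\in I]$. Put
\[
 \widehat P:=P(x_{n_1},\ldots,x_{n_d}),\qquad
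 \widehat Q:=Q(x_{n_1},\ldots,x_{n_d}),\qquad
 \varphi:=\widehat P/\widehat Q .
\]
The polynomials $\widehat P,\widehat Q$ lie in $k[x_I]$ and have degree at most
$w:=\max(\deg P,\deg Q)\,p^{\lfloor n/N\rfloor}$. For $x\in k$, the substitution
$x_s=\tau^s(x)$ turns them into $P_{\mathbf e}(x)$ and $Q_{\mathbf e}(x)$. Hence
$\varphi$ is nonconstant.

There is a largest $j$ with $\varphi\in\operatorname{Frac}\mathcal A_j$. Write
$\varphi=P'/Q'$ with $P',Q'$ coprime in $\mathcal A_j$. Let $\partial$ be the
derivation $\partial/\partial x_j$ of $\mathcal A_j$, and put
\[
 W:=Q'\,\partial P'-P'\,\partial Q'.
\]
The kernel of $\partial$ on $\operatorname{Frac}\mathcal A_j$ is
$\operatorname{Frac}\mathcal A_{j+1}$, so $W\ne0$. Since $\mathcal A_0$ is finite
and free over $\mathcal A_j$, the elements $P',Q'$ remain coprime in
$\mathcal A_0$. They therefore divide $\widehat P,\widehat Q$. Thus $W\in k[x_I]$
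and $\deg W\leqslant2w$.

Fix $s_0\in I$, and put
\[
 C:=\widehat P(x)\widehat Q(y)-\widehat P(y)\widehat Q(x),\qquad
 H:=(x_{s_0}-y_{s_0})\,\widehat Q(x)\,\widehat Q(y)\,W(x).
\]
Let $V\subseteq\mathbf A^{3N}_k$ be defined by
\[
 \tau^s(C)=0,\qquad \tau^s(z_0H-1)=0\qquad(0\leqslant s<N).
\]
Its ideal is stable under $\tau$. The endomorphism $\tau^m$ is $k$-linear, and
so defines a $k$-morphism $\psi:V\to V$ with $\psi^N=\mathrm{Fr}$.

\begin{proposition}[Properties of the collision variety]\label{prop:V}
With this notation, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\dim V\leqslant N$.
\item Let $\gcd(u,N)=1$, and let $\tau_u$ be the automorphism of $\F_{q^u}$ whose
$N$th power is $a\mapsto a^p$. Then $\Fix(\psi^u)$ is in bijection with the set
of $(x,y)\in\F_{q^u}^2$ for which $C=0$ and $H\ne0$ at $x_s=\tau_u^s(x)$,
$y_s=\tau_u^s(y)$.
\item If $\varepsilon$ is small and $K$ is large in terms of $D$, then
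$b(V)\leqslant q^{1/4}/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $x\mapsto(x_j,\ldots,x_{j+N-1})$ is finite, and each $\tau^s\varphi$
is a function of these $N$ coordinates. For $0\leqslant s'<s<N$, the function
$\tau^s\varphi$ involves $x_{j+s'}$ only through its $p$th power. Its derivative
with respect to $x_{j+s}$ is $\tau^s(W/Q'^2)$. Hence the Jacobian matrix of
$(\tau^s\varphi)_{0\leqslant s<N}$ in these coordinates is triangular, and it is
invertible at the points coming from $V$. On $V$ one has
$(\tau^s\varphi)(x)=(\tau^s\varphi)(y)$, and $z$ is determined by $x$ and $y$. So
the projection of $V$ to the $y$-coordinates has finite fibers.

(2) A geometric point is fixed by $\psi^u$ exactly when the sequences
$x_s,y_s,z_s$ have period $um$. Then $x_0=x_{Num}=x_0^{q^u}$. If $a\geqslant0$
and $Na\equiv s\pmod{um}$, then $x_s=x_{Na}=x_0^{p^a}=\tau_u^s(x_0)$. Conversely,
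every $x_0\in\F_{q^u}$ gives such a sequence. The same applies to $y$ and $z$.
Since $\tau_u$ extends $\tau$, the equations with index $s$ are the images under
$\tau_u^s$ of those with index $0$.

(3) For $s<N$, the map $\tau^s$ multiplies degrees by at most $p$. So $V$ is
defined by $2N$ equations of degree at most $p(4w+2)$. In case (a), (F4) gives
\[
 b(V)\leqslant3(8pw)^{5N}\leqslant3p^{5(D+4)N+5n}\leqslant3q^{5(D+5)\varepsilon}.
\]
This suffices for $\varepsilon=1/(40(D+5))$, because independence forces $m>K$.

In case (b), one has $n<N$ and $w\leqslant D$. Introduce $x_{N+s}$ and $y_{N+s}$,
for $0\leqslant s<n$, as new coordinates. The $2N$ equations then have degree at
most $4D+2$. By repeated squaring, each relation $x_{N+s}=x_s^p$ or
$y_{N+s}=y_s^p$ can be written with at most $2\log_2p$ new coordinates and as
many quadratic equations. Hence
\[
 b(V)\leqslant3(4D+4)^{5N+8n\log_2p}
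 \leqslant3(4D+4)^{5C_0m}\,q^{8\varepsilon\log_2(4D+4)}.
\]
Choose $\varepsilon$ so that the last factor is at most $q^{1/8}$. The remaining
factor is at most $q^{1/8}/2$ once $p$ is large.
\end{proof}

\subsection{Construction of the exceptional lift}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate. Assume
(ii). Then $f_{\mathbf e}$ is not constant on $k$, and we may form $V$ and
$\psi$. Put $a_u:=|\Fix(\psi^u)|$. By Lemma~\ref{lem:trace}, (F5) and
Proposition~\ref{prop:V},
\begin{equation}\label{eq:au}
 a_u=\sum_\alpha m_\alpha\alpha^u,\qquad m_\alpha\in\Z,\qquad
 |\alpha|\leqslant q,\qquad\sum|m_\alpha|\leqslant q^{1/4}/2.
\end{equation}
Distinct fixed points of $\psi$ give distinct collisions of $f_{\mathbf e}$, so
$a_1<q/2$.

\medskip
\noindent\emph{Step 1: a progression with lifts of small degree.}
Dirichlet's theorem gives $1\leqslant b\leqslant16^D$ and integers
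$b_s\equiv bs\pmod N$ with $|b_s|\leqslant N/16$ for all $s\in I$. Since
$\gcd(N,M)=1$, the integer $b$ is a unit modulo $N$. In particular, the $b_s$ are
distinct.

From now on let $u$ satisfy $bum\equiv-1\pmod N$. This condition defines a unit
class modulo $N$. Let $\nu$ be the least multiple of $m$ with
$\nu\geqslant um/16$, and put
\[
 l_s:=\frac{s+b_sum}{N}+\nu\qquad(s\in I).
\]
These are integers with
\[
 0\leqslant l_s\leqslant um/8+m+1,\qquad N(l_s-\nu)\equiv s\pmod{um}.
\]
Thus, if $X\in\F_{q^u}$ and $x=X^{p^\nu}$, then $\tau_u^s(x)=X^{p^{l_s}}$ for
every $s\in I$.

Write $n_i=s_i+Nt_i$ with $s_i\in I$, and put $\tilde e_i:=l_{s_i}+t_i$. Then
$N\tilde e_i\equiv n_i\equiv Ne_i\pmod m$, so $f_{\tilde{\mathbf e}}$ is a
Frobenius lift. The substitution $x_s\mapsto X^{p^{l_s}}$ sends
$\widehat P,\widehat Q$ to $P_{\tilde{\mathbf e}},Q_{\tilde{\mathbf e}}$.

\medskip
\noindent\emph{Step 2: Weil's bound.}
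In this step, implied constants may depend on everything except $u$. As
$u\to\infty$, the differences between the $l_s$ tend to infinity. For large $u$
the substitution is therefore injective on the elements of $k[x_I]$ of degree at
most $2w$. Hence $f_{\tilde{\mathbf e}}$ is nonconstant, and $C,H$ become nonzero
polynomials in $X,Y$ of degree $O(q^{u/8})$.

The zero set of $H$ consists of the diagonal and of horizontal and vertical
lines. These include the lines arising from a common factor of
$P_{\tilde{\mathbf e}}$ and $Q_{\tilde{\mathbf e}}$. By (F3) and
Proposition~\ref{prop:V}(2),
\[
 a_u=c_uq^u+O(q^{3u/4}),
\]
where $c_u$ is the number of nondiagonal absolutely irreducible components of
$f_{\tilde{\mathbf e}}(X)=f_{\tilde{\mathbf e}}(Y)$ defined over $\F_{q^u}$. By
\eqref{eq:au}, the $c_u$ are bounded.

\medskip
\noindent\emph{Step 3: return to $k$.}
Apply Lemma~\ref{lem:transfer} with $\Lambda=q^{3/4}$. It gives an integer
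$c\geqslant0$, equal to $c_u$ for infinitely many $u$, with
$|a_1-cq|\leqslant q/2$. As $a_1<q/2$, we have $c=0$. A component defined over
$k$ is also defined over $\F_{q^u}$. So for any large $u$ with $c_u=0$, the lift
$f_{\tilde{\mathbf e}}$ is exceptional over $k$ by (F1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Let $e_1,\ldots,e_d$ be the positions of the nonzero digits of the $a_i$, so
that $d\leqslant t^2$. Apply case (b) with $Q=1$ and $D=t^2$. Moving a position
by a multiple of $m$ preserves each exponent modulo $q-1$, and each new exponent
is a sum of at most $t$ powers of $p$. The last assertion follows from Lenstra's
theorem that the degree of an exceptional polynomial over $k$ is prime to $q-1$
\cite{CF}.
\end{proof}

\begin{example}[Resonant permutations]\label{ex:small}
Let $q=r^2$ be odd and $F=X+(Y-X)^2$. The map $f(x)=F(x,x^r)$ satisfies
$f(x)^r-f(x)=x^r-x$, and therefore permutes $k$. Every Frobenius lift has even
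degree, so none is exceptional, by Lenstra's theorem. Thus Theorem~\ref{thm:lift}
needs some hypothesis on $\mathbf e$ or $m$.

For odd $p\equiv2\pmod3$ and $t\in\F_p\setminus\{0,-1\}$, put
$F=(X+tY)^3-(1+t^3)Y^3$. Then $F(x,x^p)$ permutes $\F_{p^3}$
\cite[Example~5.5]{KT}.

If $F$ is $\sigma$-standard and both partial derivatives are nonzero, then
$F_X/F_Y$ has the form $a(X)/b(Y)$. This fails in both examples. Hence
Theorem~\ref{thm:class} is false for orders $2$ and $3$.
\end{example}

\section{One automorphism: reduction to separated variables}\label{sec:reduction}

In Sections~\ref{sec:reduction} and~\ref{sec:separated}, \emph{bounded} means
bounded in terms of $D$ alone, and $p$ exceeds every bounded quantity that
occurs. Field extensions of bounded degree are then separable, and a function of
bounded degree with zero differential is constant. We call $F$
\emph{almost injective} if $x\mapsto F(x,x^\sigma)$ is defined and injective
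outside a subset of $k$ of bounded size.

Let $N\geqslant5$ now denote the order of $\sigma$. Let $\F_s$ be its fixed
field, so that $q=s^N$. A function of one variable is $\sigma$-standard, so we
assume that $F$ involves both variables. Put $G:=F_X/F_Y$. For $i\in\Z/N\Z$, a
subscript $i$ on an object over $k$ denotes its conjugate under $\sigma^i$.

The map $x\mapsto F(x,x^\sigma)$ comes from a rational self-map $\Phi$ of the
Weil restriction of $\PP^1$ from $k$ to $\F_s$. Over $\bar k$,
\[
 \Phi(x_0,\ldots,x_{N-1})=\bigl(F_i(x_i,x_{i+1})\bigr)_{i\in\Z/N\Z}.
\]
Its Jacobian determinant is
\begin{equation}\label{eq:jac}
 \Bigl(\prod_iG_i(x_i,x_{i+1})-(-1)^N\Bigr)\prod_i(F_i)_Y(x_i,x_{i+1}).
\end{equation}
Let $U\subseteq\mathbf A^N$ be the open set on which the $F_i(x_i,x_{i+1})$ are
regular and both their partial derivatives are nonzero.

\subsection{Rational components of the fiber square}

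\begin{proposition}[Consequences of almost injectivity]\label{prop:components}
Suppose that $F$ has bounded degree, that it is almost injective, and that
$\prod_iG_i(x_i,x_{i+1})$ is nonconstant. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $F(X,X^r)$ is exceptional over $k$ for infinitely many powers $r$ of $p$;
\item the fiber square $U\times_\Phi U$ has no nondiagonal geometrically
irreducible component of dimension $N$ that is defined over $\F_s$ and on which
all coordinates are nonconstant.
\end{enumerate}
In particular, $\Phi$ is exceptional over $\F_s$.
\end{proposition}

\begin{proof}
On $U$ the differential of $\Phi$ has rank at least $N-1$, so the fibers have
dimension at most one. By \eqref{eq:jac}, $\Phi$ is \'etale off a hypersurface.
It follows that $\dim(U\times_\Phi U)\leqslant N$.

Let $H_0(X,Y)$ be the product of the denominator of $F$, the numerators of $F_X$
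and $F_Y$, and the factors $X-c$ for the excluded points $c\in k$. The conditions
\[
 F(x,x^\sigma)=F(y,y^\sigma),\qquad
 z\,(x-y)\,H_0(x,x^\sigma)\,H_0(y,y^\sigma)=1
\]
define, by Weil restriction, an affine variety $V$ over $\F_s$. It is an open
subset of $U\times_\Phi U$, and $V(\F_s)$ is empty. Over $\bar k$ it is given by
$2N$ equations of bounded degree in $3N$ variables. So $b(V)\leqslant C_1^N$
with $C_1$ bounded.

Put $a_u:=|V(\F_{s^u})|$. By Grothendieck's trace formula and (F5), $a_u$ is a
sum as in Lemma~\ref{lem:transfer}, with $b=C_1^N$ and all $|\alpha|\leqslant q$.

Write $\sigma(x)=x^{s^e}$, where $\gcd(e,N)=1$. Let $u\equiv e\pmod N$ and
$r=s^u$. Then $k\otimes_{\F_s}\F_r=\F_{q^u}$, and $\sigma\otimes1$ is the $r$th
power map. For large $u$, (F3) gives
\[
 a_u=c_uq^u+O\bigl(s^{(N/2+2)u}\bigr),
\]
where $c_u$ counts the nondiagonal absolutely irreducible components of the curve
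$F(X,X^r)=F(Y,Y^r)$ defined over $\F_{q^u}$. The sequence $c_u$ is bounded,
because $a_u\leqslant C_1^Nq^u$.

Since $N\geqslant5$, we have $C_1^Ns^{N/2+2}\leqslant q\,(C_1s^{-1/10})^N<q$. As
$a_1=0$, Lemma~\ref{lem:transfer} shows that $c_u=0$ for infinitely many $u$.
This proves (1).

Suppose that a component as in (2) exists. Frobenius permutes the indices
transitively, so no equation $x_i=y_i$ holds identically on it. Its coordinates
are nonconstant, so it meets $V$. The Lang--Weil estimate then gives
$a_u\geqslant(1-o(1))q^u$ as $u\to\infty$, a contradiction. The last assertion
follows from (F2).
\end{proof}

\subsection{Inertia groups of bounded support}

Call an irreducible curve in $\PP^1\times\PP^1$ over $\bar k$ \emph{mixed} if it
is neither horizontal nor vertical.

\begin{proposition}[Separation of variables]\label{prop:separate}
If $F$ has bounded degree and is almost injective, then $G=a(X)/b(Y)$ for some
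$a,b\in k(X)$.
\end{proposition}

\begin{proof}
Otherwise $G$ has a zero or a pole along a mixed curve $Z$. Interchanging $X,Y$
and replacing $\sigma$ by $\sigma^{-1}$ if necessary, we may assume that it is a
zero. Mixed curves in different pairs of variables define different divisors.
Hence $\prod_iG_i(x_i,x_{i+1})$ is nonconstant, and $f:=F(X,X^r)$ is exceptional
for arbitrarily large $r$. For large $r$ it is separable, since
$f'=F_X(X,X^r)$.

For a separable rational function $h$, let $\rho_h(t)$ be the sum of the
ramification indices greater than one above $t$. This is the number of sheets
moved by an inertia group at $t$.

\medskip
\noindent\emph{Step 1: there is a bounded $C_2$ such that the number of $t$ with
$0<\rho_f(t)\leqslant C_2$ tends to infinity with $r$.}
Write $F=P/Q$ in lowest terms, and put $W:=P_XQ-PQ_X$. Discard the following
boundedly many values of $t$:
\begin{itemize}
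\item $\infty$ and $f(\infty)$;
\item the values $f(x)$ with $P(x,x^r)=Q(x,x^r)=0$;
\item those $t$ for which $P-tQ$ and $W$ have a common factor.
\end{itemize}
For any other $t$, a ramification point $x$ above $t$ gives a common zero
$(x,x^r)$ of $P-tQ$ and $W$. There are boundedly many of these. The polynomial
$(P-tQ)(X,x^r)$ is nonzero, since otherwise $Y-x^r$ would divide both $P-tQ$ and
$W$. It is congruent to $(P-tQ)(X,X^r)$ modulo $(X-x)^r$. So the ramification
index at $x$ is bounded, and $\rho_f(t)\leqslant C_2$.

Let $Z$ be defined by the irreducible polynomial $R$, so that $R\mid W$. The
function $F$ is nonconstant on $Z$. Otherwise $F-t$ or $1/F$ would be a bounded
positive power of $R$ times a unit along $Z$, and $G$ would restrict to the
nonzero function $R_X/R_Y$ on $Z$.

The polynomial $R(X,X^r)$ has degree at least $r$. Its roots have bounded
multiplicity, by the congruence argument just used. Apart from boundedly many,
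these roots are ramification points of $f$, and only boundedly many of them lie
above any one $t$. This proves Step~1.

\medskip
\noindent\emph{Step 2: a doubly transitive factor.}
Write $f=g_l\circ\cdots\circ g_1$ with each $g_i$ indecomposable over $k$. Each
$g_i$ is exceptional. Put $h_i:=g_i\circ\cdots\circ g_1$ and $h_0:=X$. Take the
least $i$ with $\deg h_i>C_2$, and write $f=g\circ h_i$.

Suppose that $0<\rho_f(t)\leqslant C_2$. If $g$ were ramified above $t$, then
$\rho_f(t)\geqslant2\deg h_i$. Hence $g$ is unramified above $t$, and some
$v\in g^{-1}(t)$ has $0<\rho_{h_i}(v)\leqslant C_2$. Distinct $t$ give distinct
$v$. The function $h_{i-1}$ has at most $2C_2$ branch points. So all but $2C_2$
of these $v$ satisfy $0<\rho_{g_i}(v)\leqslant C_2$.

By Step~1 and Riemann--Hurwitz, $\deg g_i\to\infty$. The arithmetic monodromy
group of $g_i$ is primitive and contains a nonidentity element moving at most
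$C_2$ points. By Jordan's theorem \cite[Theorem~3.3D]{DM}, such a group of
sufficiently large degree contains the alternating group. So does the geometric
monodromy group, which is normal with cyclic quotient. The geometric group is
therefore doubly transitive, contrary to the exceptionality of $g_i$.
\end{proof}

We write all one-dimensional groups additively from now on.

\begin{lemma}[Integration of separated variables]\label{lem:integrate}
If $G=a(X)/b(Y)$, then $F=g(A(X)+B(Y))$, where the sum is taken in a
one-dimensional group $\G$ over $k$, and $g,A,B\in k(X)$ have bounded degree.
\end{lemma}

\begin{proof}
By L\"uroth's theorem, the algebraic closure of $k(F)$ in $k(X,Y)$ is $k(T)$ for
some $T$. Then $F=g(T)$, with $g$ and $T$ of bounded degree. The closed form
$\omega:=a(X)\,dX+b(Y)\,dY$ equals $\mu\,dT$ for some $\mu$ of bounded degree.
Then $d\mu\wedge dT=0$, so $\mu$ is algebraic over $k(T)$ and hence lies in
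$k(T)$. Thus $\omega=T^*\eta$ for a rational differential $\eta$ on $\PP^1_k$.

The form $\omega$ vanishes along no curve in $\PP^1\times\PP^1$, whereas every
fiber of $T$ contains a curve. So $\eta$ has no zeros, and its polar divisor has
degree two. After the choice of a $k$-point, the complement of the poles is a
one-dimensional group $\G$ with invariant differential $\eta$.

For a general $(x_0,y_0)\in k^2$, put $A(X):=T(X,y_0)$ and
$B(Y):=T(x_0,Y)-T(x_0,y_0)$. The map $T-A-B$ pulls $\eta$ back to zero and
vanishes at $(x_0,y_0)$. It is therefore zero.
\end{proof}

\section{Classification: the separated case and completion}\label{sec:separated}

Let $F=g(A(X)+B(Y))$ be almost injective, with $\G$ and $\eta$ as in
Lemma~\ref{lem:integrate}. Put $\alpha:=A$ and $\beta:=B^{\sigma^{-1}}$, so that
\[
 F(x,x^\sigma)=g\bigl(\alpha(x)+\beta(x)^\sigma\bigr).
\]
Let $E\subseteq\G_{-1}\times\G_0$ be the closure of the image of
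$(\beta,\alpha)$.

\begin{proposition}[The curve is a coset]\label{prop:coset}
The curve $E$ is a coset of a connected one-dimensional subgroup.
\end{proposition}

We suppose that $E$ is not a coset, and derive a contradiction in the next three
subsections.

\subsection{The critical divisor}

Write $k(\alpha,\beta)=k(h)$. Outside a bounded set, the given map factors as
$g\circ f_1\circ h$. Here $h$ is injective outside a bounded set, so its image
omits boundedly many points. Hence $f_1$ is injective outside a bounded set. We
may therefore assume that $g$ is the identity and that $(\beta,\alpha)$ is
birational onto $E$. The normalization $\widetilde E$ is then the open subset of
$\PP^1$ on which $\alpha$ and $\beta$ take values in their groups.

Define rational functions on $\PP^1$ by
\[
 \gamma:=\frac{\alpha^*\eta}{\beta^*\eta_{-1}},\qquad
 \kappa:=\frac{d\gamma}{\alpha^*\eta}.
\]
The function $\gamma$ is nonconstant. For $\G_a$, a constant $\gamma$ would make
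a nontrivial linear combination of $\alpha$ and $\beta$ constant. For a torus,
comparison of residues would make a nontrivial monomial in $\alpha$ and $\beta$,
with bounded exponents, constant. In both cases $E$ would be a coset.

Let $S$ be the group of geometric translations preserving $E$. It acts freely on
$\widetilde E$ and fixes $\gamma$, so it has bounded order. Since
$\prod_iG_i(x_i,x_{i+1})=\prod_i\gamma_i(x_i)$,
Proposition~\ref{prop:components} applies.

We work over $\bar k$ and omit subscripts on $\eta$. The map $\Phi$ is the
morphism
\[
 \Phi:\mathcal E:=\prod_i\widetilde E_i\longrightarrow\mathcal G:=\prod_i\G_i,
 \qquad t_i=\alpha_i(x_i)+\beta_{i+1}(x_{i+1}).
\]
Its critical divisor has components of two kinds. The first kind are divisors
$x_i=\mathrm{const}$. On these $\Phi$ is generically an immersion, because the
other $N-1$ columns of the Jacobian matrix are independent.

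The remaining components form the closure $\Delta$ of the hypersurface
\[
 \prod_i\gamma_i(x_i)=(-1)^N .
\]
This hypersurface is nonempty and is defined over $\F_s$, and the Jacobian
determinant vanishes simply along it. On each component of $\Delta$, any $N-1$ of
the $x_i$ are algebraically independent.

At a generic point of $\Delta$, the kernel of $d\Phi$ is spanned by a vector
$(v_i)$. Put $u_i:=(\alpha_i^*\eta)(v_i)$. The kernel equations read
$\gamma_i=-u_i/u_{i-1}$, and the derivative of $\log\prod_i\gamma_i$ along
$(v_i)$ is
\begin{equation}\label{eq:fold}
 -\sum_i\kappa_iu_{i-1}.
\end{equation}
The image of $d\Phi$ is annihilated by an invariant covector $(\lambda_i)$ with
\begin{equation}\label{eq:conormal}
 \lambda_{i-1}/\lambda_i=-\gamma_i(x_i).
\end{equation}

\subsection{The case of a transposition}

Suppose first that $\kappa$ is not of the form $b_1\gamma+b_0$ with
$b_0,b_1\in\bar k$.

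\medskip
\noindent\emph{Step 1: $\Phi$ is generically an immersion on each component of
$\Delta$.}
After adjoining a common scaling factor, the $u_i$ are algebraically independent.
Each $\kappa_i$ is separably algebraic over $\bar k(u_i/u_{i-1})$. Suppose that
\eqref{eq:fold} vanishes, and apply $\partial^2/\partial u_{i-1}\partial u_i$.
Only the $i$th term survives, and we obtain $d^2\kappa_i/d\gamma_i^2=0$. As
degrees are bounded, $\kappa$ is then affine in $\gamma$, contrary to assumption.
So the kernel of $d\Phi$ is transverse to $\Delta$.

Fix a generic point $x$ of a component of $\Delta$. Then $t:=\Phi(x)$ is a
generic point of a prime divisor $\mathcal D\subseteq\mathcal G$ with conormal
$(\lambda_i)$. The residue extension is separable, and the Jacobian determinant
vanishes simply. So the ramification index at $x$ is two.

\medskip
\noindent\emph{Step 2: $\Phi$ is finite over $t$.}
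Let $\mathcal N\subsetneq\mathcal G$ be the closed set over which $\Phi$ is not
proper. Its geometric points are the limits of $\Phi$ along formal arcs that
leave $\mathcal E$. Suppose that $t\in\mathcal N$. Then $\mathcal D$ is the only
component of $\mathcal N$ through $t$. Along some arc whose image tends to $t$, a
coordinate $x_i$ tends to a point of $\PP^1\setminus\widetilde E_i$. Let $z$ be a
local parameter at that point. We modify the $i$th coordinate of the arc.

If $\G$ is a torus, replace $z$ by $cz$ with $c\ne0$. In multiplicative
coordinates, the limit of $(t_{i-1},t_i)$ is multiplied by $(c^b,c^a)$. Here $b$
and $a$ are the orders of $\beta_i$ and $\alpha_i$ at the point, and they are not
both zero.

If $\G=\G_a$, suppose by symmetry that $\alpha_i$ has pole order $a\geqslant1$
and that $\beta_i$ has pole order at most $a$. Choose the formal parameter so
that $\alpha_i=z^{-a}$, and replace $z$ by $z(1+cz^a)^{-1/a}$. The limit of
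$(t_{i-1},t_i)$ is translated by $(cb,c)$, where $b$ is the coefficient of
$z^{-a}$ in $\beta_i$.

In either case, $\mathcal N$ contains the translate through $t$ of a connected
one-dimensional subgroup of $\G_{i-1}\times\G_i$ defined over $\bar k$. This
translate lies in $\mathcal D$. Hence $\lambda_{i-1}$ and $\lambda_i$ are
linearly dependent over $\bar k$, contrary to \eqref{eq:conormal}. Thus $\Phi$ is
proper over $t$. Its fiber there is finite, since $\Phi^{-1}(\mathcal D)$ has
dimension $N-1$.

\medskip
\noindent\emph{Step 3: the critical points above $t$.}
Let $x'$ be a geometric critical point above $t$. It is a generic point of a
component of the critical divisor that dominates $\mathcal D$. On that component
$\Phi$ is generically an immersion. So the image of $d\Phi$ at $x'$ is the
tangent space of $\mathcal D$.

By \eqref{eq:conormal}, $x_i'$ is a zero of the nonzero differential
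$\alpha_i^*\eta-\gamma_i(x_i)\,\beta_i^*\eta$ on $\widetilde E_i$. It is
therefore algebraic over $\bar k(x_i)$. In the equality
\[
 \alpha_i(x_i')-\alpha_i(x_i)=\beta_{i+1}(x_{i+1})-\beta_{i+1}(x_{i+1}'),
\]
the left side is algebraic over $\bar k(x_i)$ and the right side is algebraic
over $\bar k(x_{i+1})$. As $x_i$ and $x_{i+1}$ are independent, both sides lie in
$\G_i(\bar k)$. So $x'$ is the translate of $x$ by an element of the finite group
\[
 \Gamma:=\Bigl\{c\in\prod_iS_i:\Phi\circ c=\Phi\Bigr\}.
\]

The group $\Gamma$ is Galois-stable and acts freely on $\mathcal E$. Thus $\Phi$
factors over $\F_s$ through a map $\Phi':\mathcal E/\Gamma\to\mathcal G$. This
map is finite over $t$ and has exactly one ramified geometric point above $t$,
of index two. Its geometric monodromy group $M_0$ therefore contains a
transposition.

Call two sheets equivalent if they are equal or their transposition lies in
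$M_0$. This is an equivalence relation. The group $M_0$ permutes the classes
transitively and contains the symmetric group of each class. So the ordered
pairs of distinct equivalent sheets form a single $M_0$-orbit. The arithmetic
monodromy group normalizes $M_0$ and hence preserves this orbit. By (F2), neither
$\Phi'$ nor $\Phi$ is exceptional. This contradicts
Proposition~\ref{prop:components}.

\subsection{The affine case}

Suppose now that $\kappa=b_1\gamma+b_0$. Then
\begin{equation}\label{eq:forms}
 \alpha^*\eta=\frac{d\gamma}{b_1\gamma+b_0},\qquad
 \beta^*\eta=\frac{d\gamma}{\gamma(b_1\gamma+b_0)}.
\end{equation}
If $b_0b_1=0$, one of these forms has a multiple pole and the other has a nonzero
residue. The first is impossible for a torus and the second is impossible for
$\G_a$. Hence $b_0b_1\ne0$, and $\G$ is a torus. Put $c_*:=-b_0/b_1$.

By \eqref{eq:forms}, the difference $(\beta,\alpha)(x)-(\beta,\alpha)(y)$ has
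zero differential on every component of the curve $\gamma(x)=\gamma(y)$. It is
therefore constant there. So $\gamma$ is the quotient map by the abelian group
$S$. Since $S$ acts freely on $\widetilde E$, this cover is branched only over
$0,\infty,c_*$.

Above $0$, the function $\alpha$ takes values in $\G_0$. Hence the inertia group
at $0$ lies in $\G_{-1}\times\{0\}$. Likewise, the inertia group at $\infty$ lies
in $\{0\}\times\G_0$.

Assume that $\gamma$ is an $l$th power in $\bar k(X)$ for some prime $l$. Then
$l$ divides the orders of both inertia groups, so $S$ contains the full
$l$-torsion of $\G_{-1}\times\G_0$. As $S$ acts faithfully on $\PP^1$ and
$l\ne p$, we have $l=2$. Let $\iota$ denote the point of order two in either
torus. Translation by $(\iota,\iota)$ is a nontrivial $k$-automorphism of $\PP^1$
that preserves $\alpha(x)+\beta(x)^\sigma$. This contradicts almost injectivity.

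Thus $\gamma$ is not a proper power. The quotient of $S$ by the inertia group at
$c_*$ corresponds to a tame subcover branched only over $0$ and $\infty$. Such a
subcover is generated by a root of $\gamma$, so it is trivial. Hence $\gamma$ is
totally ramified over $c_*$.

It follows that $\Delta$ is geometrically irreducible. Indeed, $(\gamma_i)$ makes
$\Delta$ generically a Galois cover, with group $\prod_iS_i$, of the irreducible
variety $\prod_iw_i=(-1)^N$. For each $i$, the inertia group along the divisor
where $w_i$ equals the corresponding conjugate of $c_*$ is $S_i$. These groups
generate $\prod_iS_i$.

Finally, consider $U\times_\Phi U$ near $(x,x)$, for a general $x\in\Delta$. The
first $N-1$ equations determine $y_1,\ldots,y_{N-1}$ formally in terms of $x$ and
$y_0$. The last equation then takes the form $(y_0-x_0)\Theta(x,y_0)=0$, where
$\Theta(x,x_0)$ is a unit times $\prod_i\gamma_i(x_i)-(-1)^N$. So $\Theta=0$ is a
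smooth nondiagonal germ of dimension $N$.

Exactly one nondiagonal component of $U\times_\Phi U$ therefore contains the
diagonal copy of $\Delta\cap U$. By uniqueness it is defined over $\F_s$, and all
its coordinates are nonconstant. This contradicts
Proposition~\ref{prop:components}(2), and proves
Proposition~\ref{prop:coset}.\qed

\subsection{Completion of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
If $F$ involves only one variable, \eqref{eq:standard} holds with $L$ a
projection. Otherwise Proposition~\ref{prop:separate} and
Lemma~\ref{lem:integrate} give $F=g(A(X)+B(Y))$. By
Proposition~\ref{prop:coset}, $E=\xi+\G'$ for a point $\xi\in E(k)$ and a
connected one-dimensional $k$-subgroup $\G'\subseteq\G_{-1}\times\G_0$. Put
\[
 h:=(\beta,\alpha)-\xi,\qquad
 L(u,v):=\operatorname{pr}_2(u)+\operatorname{pr}_1(v)
 \quad(u\in\G',\ v\in\G'^\sigma).
\]
After a translation is absorbed into $g$, this gives \eqref{eq:standard} with
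$g$ and $h$ of bounded degree.

By (F1) and (F3), a rational function of bounded degree that is injective
outside a bounded subset of $k$ is exceptional. So $h$ is exceptional, and it
permutes $\PP^1(k)$. The homomorphism $u\mapsto L(u,u^\sigma)$ is then injective
outside a bounded subset of $\G'(k)$, and hence has trivial kernel. Its image has
at least $q-1$ elements. Thus $g$ is also injective outside a bounded set, and is
exceptional.
\end{proof}

\section{Concluding remarks}

For functions with boundedly many digit positions, Theorem~\ref{thm:lift} shows
that a permutation can fail to have an exceptional lift only in the presence of
resonance. For one automorphism in large characteristic,
Theorem~\ref{thm:class} confines the nonstandard permutations to automorphisms of
orders $2$, $3$ and possibly $4$. For larger orders, the only factor of unbounded
degree is an additive, power or R\'edei map, and these are among the functions
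with Galois closure of genus zero studied in \cite{FanZero}.

Three questions are not answered here. The first is order $4$, where the error
term $s^{N/2+2}$ has the same size as the main term. The second is to list
explicitly the permutations in Theorem~\ref{thm:lift} when several automorphisms
occur or the characteristic is small. The third is to improve the bound $q>4n^4$
for arbitrary rational functions, whose exponents need not be sparse.

\end{document}
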